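\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof for the Maximum Number of Pentagons\\ in a Planar Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gy\H{o}ri, Paulos, Salia, Tompkins and Zamora determined the largest number of pentagons in a planar graph on $n$ vertices, together with all extremal graphs, and thereby settled a 1979 conjecture of Hakimi and Schmeichel. We give a short proof of their theorem in full. One edge contraction deals with $4$-connected triangulations. Any other triangulation is cut along its separating triangles, and its pentagons are counted exactly by a sum over the pieces and the pairs of pieces. No enumeration of small graphs is needed, and the two sporadic extremal graphs arise as the equality cases of an inequality for the degrees of a tree.
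\end{abstract}

\section{Introduction}

Euler's formula bounds the number of edges of a planar graph, and one may ask for similar bounds on the number of copies of any fixed graph $H$. We write $f(n,H)$ for the largest number of subgraphs isomorphic to $H$ that a planar graph on $n$ vertices can have. The first results are due to Hakimi and Schmeichel~\cite{HS}, who found $f(n,C_3)$ and $f(n,C_4)$. Complete bipartite graphs were treated by Alon and Caro~\cite{AC}.

For pentagons, Hakimi and Schmeichel conjectured that the best construction is the double wheel $D_n$, which consists of a cycle of length $n-2$ and two nonadjacent apexes joined to all of its vertices. This was proved by Gy\H{o}ri, Paulos, Salia, Tompkins and Zamora~\cite{GPSTZ}, who also found two further extremal graphs. The graphs $A_8$ and $A_{11}$ are obtained from $K_4$ and from $D_5$, respectively, by placing a vertex of degree three in every face (see Figure~\ref{fig:extremal}).

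\begin{theorem}[\cite{GPSTZ}]\label{main}
We have $f(5,C_5)=6$, $f(7,C_5)=41$ and
\[
f(n,C_5)=2n^2-10n+12 \qquad\text{for $n=6$ and for all $n\ge 8$.}
\]
The planar graphs on $n\ge5$ vertices that attain the maximum are exactly $D_n$ and, when $n\in\{8,11\}$, the graph $A_n$.
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\draw (0,0)--(2.4,0) (3.2,0)--(4,0);
\draw[dotted,thick] (2.4,0)--(3.2,0);
\draw (0,0) arc (180:0:2 and 1.9);
\foreach \x in {0,0.8,1.6,2.4,3.2,4}{\draw (2,1.2)--(\x,0)--(2,-1.2); \fill (\x,0) circle (2pt);}
\fill (2,1.2) circle (2pt) (2,-1.2) circle (2pt);
\node at (2,-1.7) {$D_n$};
\end{tikzpicture}\qquad
\begin{tikzpicture}[scale=0.6]
\coordinate (P) at (0,0); \coordinate (Q) at (6,0);
\coordinate (R) at (3,4.2); \coordinate (O) at (3,1.5);
\draw (P)--(Q)--(R)--(P)--(O)--(Q) (O)--(R);
\foreach \s/\t/\i/\j/\k in {3/5.6/P/Q/R, 3/0.6/P/Q/O, 2/1.9/P/O/R, 4/1.9/Q/O/R}
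 {\draw (\i)--(\s,\t)--(\j) (\s,\t)--(\k); \fill (\s,\t) circle (3.2pt);}
\foreach \i in {P,Q,R,O}{\fill (\i) circle (3.2pt);}
\node at (3,-0.8) {$A_8$};
\end{tikzpicture}\qquad
\begin{tikzpicture}[scale=0.47]
\coordinate (P) at (0,0); \coordinate (Q) at (8,0); \coordinate (R) at (4,4);
\coordinate (U) at (4,6.6); \coordinate (V) at (4,1.6);
\draw (P)--(Q)--(R)--(P)--(U)--(Q)--(V)--(P) (U)--(R)--(V);
\foreach \s/\t/\i/\j/\k in {4/8/P/Q/U, 2.9/3.85/P/R/U, 5.1/3.85/Q/R/U, 4/0.6/P/Q/V, 2.8/1.95/P/R/V, 5.2/1.95/Q/R/V}
 {\draw (\i)--(\s,\t)--(\j) (\s,\t)--(\k); \fill (\s,\t) circle (4pt);}
\foreach \i in {P,Q,R,U,V}{\fill (\i) circle (4pt);}
\node at (4,-1) {$A_{11}$};
\end{tikzpicture}
\caption{The extremal graphs.}
\label{fig:extremal}
\end{figure}

The only earlier proof we know of is the one in~\cite{GPSTZ}. It removes a vertex of degree three, four or five, divides each of these cases further according to the surroundings of that vertex, and inspects a number of graphs on at most twelve vertices individually. The purpose of this note is to give a much shorter, self-contained proof.

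We keep one idea of~\cite{GPSTZ}: in Lemma~\ref{fourconn} we compare a graph with one that has a vertex fewer, and control the loss by counting paths of length three. Lemma~\ref{paths} is a variant of Lemma~2 of that paper, with a different proof. Two other tools are well known. One is the existence of a contractible edge (Lemma~\ref{contractible}), which is a special case of a theorem of Martinov~\cite{Mar}. The other is the decomposition tree of a triangulation, as used by Jackson and Yu~\cite{JY}. The main new ingredient is the counting formula of Lemma~\ref{formula}.

For longer cycles, $f(n,C_k)$ is now known asymptotically. The even case is due to Cox and Martin~\cite{CM} and to Lv et al.~\cite{Lv}, and the odd case to Heath, Martin and Wells~\cite{HMW} and to Liu and Wu~\cite{LW}. Pentagons in $5$-connected triangulations were counted by Agrahari, Liu and Wang~\cite{ALW}.

We end this section with some notation. A \emph{$k$-path} is a path with $k$ edges. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$, and $e(S)$ for the number of edges inside a vertex set $S$. A \emph{triangulation} is a maximal planar graph with at least four vertices, drawn in the plane, and a triangle in it is \emph{separating} if it does not bound a face. The number of pentagons in $G$ is $c_5(G)$. If $G$ has $n$ vertices, its \emph{slack} is
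\[
\sigma(G)=2(n-2)(n-3)-c_5(G)=2n^2-10n+12-c_5(G).
\]

\section{Proof of the main result}

\subsection{Outline of the proof}

We show that every triangulation on at least five vertices, other than $D_n$, $A_8$ and $A_{11}$, has positive slack. The lemmas are collected in Subsection~\ref{props}. The first four of them settle the $4$-connected case.

A general triangulation is a tree of pieces, each of which is $K_4$ or is $4$-connected. Since a pentagon has no three independent vertices, it stretches along a path of this tree. Consequently the slack is a sum of terms attached to pieces and to pairs of pieces, and a pair has a negative term only if its pieces are at distance at most two. In Subsection~\ref{proof} we add up these terms, first when some piece is $4$-connected and then when every piece is $K_4$.

\subsection{Results and Properties of Triangulations}\label{props}

We begin with the double wheel. Let $m=n-2\ge4$ be the length of its rim. A pentagon through both apexes is given by a directed edge of the rim and one more rim vertex, so there are $2m(m-2)$ of them. Exactly $2m$ pentagons contain one apex, and the rim is itself a pentagon when $m=5$. Hence
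\begin{equation}\label{wheel}
\sigma(D_7)=-1,\qquad \sigma(D_n)=0\quad\text{for $n=6$ and $n\ge8$.}
\end{equation}

Recall that a triangulation has no separating triangle if and only if it is $K_4$ or is $4$-connected. Let $G$ be a $4$-connected triangulation. It has minimum degree at least four, and thus at least six vertices, and every neighborhood induces a cycle. Moreover,
\begin{equation}\label{rigid}
\text{no proper subgraph of $G$ is a triangulation,}
\end{equation}
since a face of the subgraph containing a vertex of $G$ would be bounded by a separating triangle.

The ends of an edge $uv$ of $G$ have exactly two common neighbors $p$ and $q$, which are nonadjacent by~\eqref{rigid}. The sets $U=N(u)\setminus N[v]$ and $W=N(v)\setminus N[u]$ are nonempty and induce paths. The faces at $u$ and $v$ form a disc, whose boundary is a cycle passing through $p,U,q,W$ in this order. We call this cycle the \emph{ring} of $uv$ (see Figure~\ref{fig:ring}). Every chord of the ring joins $U$ to $W$ and is drawn outside the disc.

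\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\coordinate (u) at (-0.6,0); \coordinate (v) at (0.6,0);
\coordinate (p) at (0,1.2); \coordinate (q) at (0,-1.2);
\coordinate (a1) at (-1.8,0.7); \coordinate (a2) at (-1.8,-0.7);
\coordinate (b1) at (1.7,0.8); \coordinate (b2) at (2.1,0); \coordinate (b3) at (1.7,-0.8);
\draw[very thick] (p)--(a1)--(a2)--(q)--(b3)--(b2)--(b1)--cycle;
\draw (u)--(v);
\foreach \i in {p,q,a1,a2}{\draw (u)--(\i);}
\foreach \i in {p,q,b1,b2,b3}{\draw (v)--(\i);}
\foreach \i in {u,v,p,q,a1,a2,b1,b2,b3}{\fill (\i) circle (2.3pt);}
\node at (-0.75,0.35) {$u$}; \node at (0.72,0.38) {$v$};
\node[above] at (p) {$p$}; \node[below] at (q) {$q$};
\node at (-2.3,0) {$U$}; \node at (2.6,0) {$W$};
\end{tikzpicture}
\caption{The ring of the edge $uv$.}
\label{fig:ring}
\end{figure}

\begin{lemma}\label{paths}
Two vertices $p,q$ of a planar graph on $n$ vertices are joined by at most $2(n-2)$ paths of length three.
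\end{lemma}

\begin{proof}
Let $X=(N(p)\cup N(q))\setminus\{p,q\}$ and $Y=N(p)\cap N(q)$. Euler's bound on the number of edges, applied to $X\cup\{p,q\}$ and to $Y\cup\{p,q\}$, gives
\[
e(X)+|X|+|Y|\le 3|X| \qquad\text{and}\qquad e(Y)+2|Y|\le 3|Y|.
\]
The middle edge of a $3$-path from $p$ to $q$ lies in $X$, and it serves two such paths only if it lies in $Y$. So there are at most $e(X)+e(Y)\le 2|X|\le 2(n-2)$ paths.
\end{proof}

\begin{lemma}\label{facepaths}
Let $uvp$ be a face of a $4$-connected triangulation on $k+3$ vertices. Then at most $k$ paths of length three join $u$ to $v$ and avoid $p$.
\end{lemma}

\begin{proof}
Such a path is determined by its middle edge, which is either a chord of the ring of $uv$ or one of the two ring edges at $q$. The ring has at most $k+1$ vertices and all its chords lie on one side of it, so it has at most $k-2$ chords.
\end{proof}

\begin{lemma}\label{contractible}
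Every $4$-connected triangulation $G\ne D_6$ has an edge whose ring is chordless.
\end{lemma}

\begin{proof}
Suppose not. Then every edge lies on a chordless $4$-cycle. Choose a chordless $4$-cycle $Q$ with the fewest vertices inside. As $G$ is a triangulation, some vertex $u$ lies inside $Q$.

By minimality, every chordless $4$-cycle through $u$ has a vertex outside $Q$. That vertex is opposite to $u$ on the cycle, and the remaining two vertices are opposite vertices of $Q$. Applying this to each edge at $u$, we see that all neighbors of $u$ lie on $Q$. Hence $u$ is adjacent to all four vertices of $Q$, and each of the two pairs of opposite vertices of $Q$ has a common neighbor outside $Q$. These two common neighbors coincide by planarity. Thus $G$ contains $D_6$, contrary to~\eqref{rigid}.
\end{proof}

\begin{lemma}\label{fourconn}
If $G$ is a $4$-connected triangulation on $n$ vertices and $G\neq D_n$, then $\sigma(G)\ge1$.
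\end{lemma}

\begin{proof}
We use induction on $n$. By Lemma~\ref{contractible}, some edge $uv$ has a chordless ring $L$. Let $p,q,U,W$ be as above, with $|U|\ge|W|$, and let $H=G-u-v$. Contracting $uv$ gives the triangulation $G'$ that consists of $H$ and a new vertex joined to all of $L$. Since $L$ is chordless, every triangle of $G'$ is a face. As $G'$ has $n-1\ge5$ vertices, it is $4$-connected. So $\sigma(G')\ge-1$, by~\eqref{wheel} or by induction. The function $2(n-2)(n-3)$ increases by $4n-12$ between $n-1$ and $n$, so it suffices to show that
\begin{equation}\label{loss}
c_5(G)-c_5(G')\le 4n-14 .
\end{equation}

Let $P_{pq}$ be the number of $3$-paths in $H$ from $p$ to $q$, and $P_{UW}$ the number from $U$ to $W$. A $3$-path in $H$ with both ends on $L$ extends to one pentagon of $G'$ through the new vertex. It also extends to exactly one pentagon of $G$ through $u$ or $v$, except that the paths counted by $P_{pq}$ extend to two, and those counted by $P_{UW}$ to none. Therefore
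\begin{equation}\label{diff}
c_5(G)-c_5(G')=P_{pq}-P_{UW}+Z,
\end{equation}
where $Z$ is the number of pentagons of $G$ containing both $u$ and $v$. Six $3$-paths of $G$ from $p$ to $q$ are not in $H$: two have middle edge $uv$, and there is one more for each of the four edges of $L$ at $p$ or $q$. So Lemma~\ref{paths} gives $P_{pq}\le 2(n-5)$.

We turn to $Z$. If $u$ and $v$ are not consecutive on a pentagon, then one of $p,q$ lies between them. The remaining two vertices span an edge of $L$, which must be one of the two edges at the other of $p,q$. This gives four pentagons. The rest have the form $uaxbvu$, where $axb$ is a path in $H$ with $a\in U\cup\{p,q\}$ and $b\in W\cup\{p,q\}$. They are of four kinds.
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item $x\in\{p,q\}$. Then $a$ and $b$ are the neighbors of $x$ on $L$, so there are two of these.
\item $\{a,b\}=\{p,q\}$. There are $2\lambda$ of these, where $\lambda$ is the number of common neighbors of $p$ and $q$ in $H$.
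\item Exactly one of $a,b$ is in $\{p,q\}$. If it is $a$, extend $axb$ by the neighbor of $a$ in $U$. If it is $b$, extend $axb$ by the neighbor of $b$ in $W$. The added vertex is not $x$, because no edge joins $U$ to $W$.
\item $a\in U$, $b\in W$ and $x\notin\{p,q\}$. Then $x$ is not on $L$. If $|U|\ge2$, extend $axb$ by a neighbor of $a$ in $U$.
\end{enumerate}
The extensions are $3$-paths from $U$ to $W$, and different pentagons have different extensions. Indeed, a vertex of $\{p,q\}$ comes second on the extension in the first case of (iii) and third in the second case, both cannot happen as $p$ and $q$ are nonadjacent, and in (iv) the extension avoids $p$ and $q$. Hence
\[
Z\le 6+2\lambda+P_{UW}+\mu,
\]
where $\mu$ is the number of pentagons of kind (iv) if $|U|=|W|=1$, and $\mu=0$ otherwise. By~\eqref{diff}, the bound~\eqref{loss} will follow from
\[
2\lambda+\mu\le 2(n-5).
\]

We have $\lambda\le n-5$, since otherwise $p$ and $q$ are adjacent to all other vertices and $G=D_n$. So assume that $\mu>0$. Then $U=\{a\}$ and $W=\{b\}$, and some pentagon $uaxbvu$ of kind (iv) separates $p$ from $q$. The vertex $x$ is not adjacent to both $p$ and $q$, for otherwise $G$ contains $D_7$ and so equals $D_7$ by~\eqref{rigid}. Hence $\lambda=2$. Also $x$ has degree at least four and is not adjacent to $u$ or $v$, so it has a neighbor outside $\{u,v,p,q,a,b\}$, and $n\ge8$. Since $\mu\le n-6$, we get $2\lambda+\mu\le n-2\le 2(n-5)$.
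\end{proof}

Now let $G$ be any triangulation on $n$ vertices. A separating triangle splits $G$ into two triangulations, each of which has it as a face. Repeating this as long as possible, we obtain the \emph{pieces} of $G$. They are induced subgraphs, and each is either $K_4$ (\emph{small}) or $4$-connected (\emph{large}). For a piece $B$ let $k(B)=|V(B)|-3$, so that $k(B)=1$ if $B$ is small and $k(B)\ge3$ if $B$ is large. The following standard facts are immediate by induction on the number of cuts.
\begin{itemize}[itemsep=1pt]
\item Each separating triangle lies in exactly two pieces and is a face of both. Joining these two pieces, for every separating triangle, gives a tree $\T$. We identify the edges of $\T$ with the separating triangles.
\item The two components of $\T-T$ consist of the pieces on the two sides of the triangle $T$.
\item Every clique lies in a piece, and $\sum_B k(B)=n-3$.
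\end{itemize}

For distinct pieces $B$ and $B'$, we always denote by $T\subset B$ and $T'\subset B'$ the first and the last edge of the path from $B$ to $B'$ in $\T$. Note that $B-T$ and $B'-T'$ are disjoint and that no edge of $G$ joins them. Let $t(B,B')$ be the number of triples of vertices $(a,b,b')$ with
\[
a\in T\cap T',\qquad b\in T-a,\qquad b'\in T'-a,\qquad bb'\in E(G).
\]
For an edge $e$ of $T$, let $\beta_e$ be the number of $3$-paths that join the ends of $e$ and have both inner vertices in $B-T$. Define $\beta'_e$ in the same way from $B'$ and $T'$, and put
\[
w(B,B')=t(B,B')+\sum_{e\in E(T)\cap E(T')}(\beta_e+\beta'_e).
\]

\begin{lemma}\label{formula}
We have $\displaystyle c_5(G)=\sum_B c_5(B)+\sum_{\{B,B'\}}w(B,B')$, where the sums are over all pieces and over all unordered pairs of distinct pieces.
\end{lemma}

\begin{proof}
Say that a pentagon \emph{links} $B$ and $B'$ if it meets both $B-T$ and $B'-T'$, and its vertices are covered by the pieces on the path from $B$ to $B'$. The edges of this path are then exactly the triangles that separate two vertices of the pentagon. So a pentagon links at most one pair, and if it does, it lies in no single piece. Also, no pentagon lies in two pieces.

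Suppose that a pentagon $C$ lies in no piece, and take a minimal subtree of $\T$ whose pieces cover $V(C)$. Each leaf of the subtree contains a vertex of $C$ outside the triangle that attaches the leaf to the subtree. These vertices are distinct and pairwise nonadjacent, so there are at most two of them. Hence the subtree is a path, and $C$ links its ends.

It remains to count the pentagons $C$ that link $B$ and $B'$. The ends of each edge of $T$ have exactly one common neighbor in $B-T$, and the same holds for $T'$ and $B'-T'$. The sets $V(C)\cap V(B-T)$ and $V(C)\cap V(B'-T')$ are nonempty and disjoint, with no edge between them. As $C$ has length five, there are only two possibilities.

If both sets are single vertices $x$ and $x'$, then $C=xax'b'bx$ for a triple $(a,b,b')$ as above. Each triple determines $x$ and $x'$ and gives one such pentagon, so there are $t(B,B')$ of them. Otherwise one set is a single vertex and the other is the opposite edge of $C$. The two remaining vertices of $C$ are then the ends of a common edge $e$ of $T$ and $T'$. The single vertex is determined by $e$, and so there are $\beta_e+\beta_e'$ such pentagons for each $e$.
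\end{proof}

Put $\eps(B,B')=4k(B)k(B')-w(B,B')$. A graph on $k+3$ vertices has slack $2k^2+2k-c_5$, and $n-3=\sum_Bk(B)$. Expanding the square, we can therefore restate Lemma~\ref{formula} as
\begin{equation}\label{slack}
\sigma(G)=\sum_B\sigma(B)+\sum_{\{B,B'\}}\eps(B,B').
\end{equation}
Here $\sigma(B)=4$ if $B$ is small. If $B$ is large, then~\eqref{wheel} and Lemma~\ref{fourconn} give $\sigma(B)\ge0$, except that $\sigma(D_7)=-1$. Call two small pieces \emph{close} if they are adjacent in $\T$ or have a common small neighbor.

\begin{lemma}\label{pairs}
Let $B$ and $B'$ be distinct pieces, and write $\eps=\eps(B,B')$ and $k=k(B)$.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=1pt]
\item Suppose both are small. If they are close, then $\eps=-2$. If they are not close, then $\eps=0$ when $T$ and $T'$ share an edge, and $\eps\ge1$ when they do not.
\item Suppose $B$ is large and $B'$ is small. Then $\eps\ge k-6\ge-3$ if they are adjacent, and $\eps\ge 3k-6\ge3$ otherwise.
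\item If both are large, then $\eps\ge12$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first compute $t=t(B,B')$. If $T=T'$, which means that $B$ and $B'$ are adjacent, then $t=6$. If $T=abc$ and $T'=abc'$ with $c\ne c'$, then $t=6$ or $t=4$ according as $cc'$ is an edge or not. It is an edge exactly when $T$ and $T'$ lie in a copy of $K_4$, which is a piece by~\eqref{rigid}. In other words, it is an edge exactly when $B$ and $B'$ have a common small neighbor. If $T$ and $T'$ share only one vertex, then $t\le3$ because $G$ contains no $K_5$. If they are disjoint, then $t=0$.

Clearly $\beta_e=0$ if $B$ is small, and this proves (a). If $B$ is large, then $\beta_e\le k$ by Lemma~\ref{facepaths}. The triangles $T$ and $T'$ share three edges if $B$ and $B'$ are adjacent, and at most one edge otherwise. So in (b) we have $w\le 6+3k$ and $w\le6+k$, respectively. In (c), with $k'=k(B')$, we have $\eps\ge 4kk'-3k-3k'-6\ge12$, since $k,k'\ge3$.
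\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G$ be a triangulation on $n\ge5$ vertices. We claim that $\sigma(G)>0$ unless $G$ is $D_n$, $A_8$ or $A_{11}$, and that $\sigma(A_8)=\sigma(A_{11})=0$.

\medskip
\textbf{Case 1.} The graph $G$ is $4$-connected.

This is Lemma~\ref{fourconn}.

\medskip
\textbf{Case 2.} There are at least two pieces, and some piece $R$ is large.

Root $\T$ at $R$. We distribute terms of~\eqref{slack} among the pieces $B\ne R$. The piece $B$ receives $\sigma(B)$ and $\eps(B,R)$. By Lemma~\ref{pairs}, a pair with a negative term is adjacent or close, so it consists of a piece and its parent, its grandparent or a sibling. If such a pair does not contain $R$, we give its term to the deeper piece, or split it equally in the case of siblings. Apart from $\sigma(R)$, the terms not distributed are nonnegative. The totals are as follows.
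\begin{itemize}[itemsep=1pt]
\item A large piece can receive a negative pair only from its parent. Its total is at least $-1+12-3=8$.
\item A small child of $R$ has total at least $4+(k(R)-6)=k(R)-2\ge1$.
\item Any other small piece $B$ has $\eps(B,R)\ge3$. If its parent is large, it loses at most $3$. If its parent is small, it loses $2$ for the parent, at most $2$ for the grandparent, and at most $1$ for each of at most two siblings. Its total is at least $4+3-6=1$.
\end{itemize}
All totals are positive, so $\sigma(G)>0$ if $\sigma(R)\ge0$. Otherwise $R=D_7$, so $\sigma(R)=-1$ and $k(R)=4$. Then a child of $R$ has total at least $2$, and again $\sigma(G)>0$.

\medskip
\textbf{Case 3.} All pieces are small.

Let the pieces be $B_1,\dots,B_k$, where $k=n-3\ge2$, and let their degrees in $\T$ be $4\ge d_1\ge\dots\ge d_k\ge1$. There are $k-1+\sum_j\binom{d_j}{2}$ close pairs. Let $F$ be the sum of $\eps$ over all other pairs. Using~\eqref{slack} and $\sum_j(d_j-1)=k-2$, we obtain
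\begin{equation}\label{stacked}
\sigma(G)=4k-2(k-1)-\sum_j d_j(d_j-1)+F=6-\sum_j(d_j-1)(d_j-2)+F .
\end{equation}

Fix $i<j$, and consider the pairs $\{X,Y\}$ in which $X$ is a neighbor of $B_i$, $Y$ is a neighbor of $B_j$, and neither lies on the path from $B_i$ to $B_j$. These pairs are not close, and each of them determines $i$ and $j$. Let $S$ be the first triangle on the path from $B_i$ to $B_j$. A common edge of the triangles $X\cap B_i$ and $Y\cap B_j$ must be an edge of $S$. For different $X$, the faces $X\cap B_i$ meet $S$ in different edges, while $Y\cap B_j$ contains at most one edge of $S$. So by Lemma~\ref{pairs}(a), for each of the $d_j-1$ choices of $Y$ we have $\eps(X,Y)\ge1$ for all but at most one of the $d_i-1$ choices of $X$. Hence $F\ge\sum_{i<j}(d_j-1)(d_i-2)$. Substituting this in~\eqref{stacked} and separating the terms with $i=1$ gives
\[
\sigma(G)\ge\bigl(6-(d_1-1)(d_1-2)\bigr)+\sum_{j\ge2}(d_j-1)(d_1-d_j)+\sum_{2\le i<j}(d_j-1)(d_i-2).
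\]
Every term on the right is nonnegative. They all vanish only if $d_1=4$, every $d_j$ is $1$ or $4$, and $d_3=1$. Then $\T$ consists of leaves together with one node, or two adjacent nodes, of degree four. This says that $G$ is $A_8$ or $A_{11}$.

Conversely, for $A_8$ we have $F=0$. For $A_{11}$, a pair that is not close consists of two leaves, attached to faces of $D_5$ at different apexes. In three of these nine pairs the faces share an edge, and $\eps=0$. In the other six they share one vertex, $t=3$ and $\eps=1$. So $F=6$, and~\eqref{stacked} gives $\sigma(A_8)=\sigma(A_{11})=0$. This proves the claim.

\medskip
For $n\ge6$, the claim and~\eqref{wheel} show that the maximum over triangulations, and the triangulations attaining it, are as stated in the theorem. For $n=5$ the only triangulation is $D_5$, and~\eqref{stacked} gives $c_5(D_5)=12-6=6$.

Finally, every planar graph on $n$ vertices is a spanning subgraph of a triangulation. Every edge of $D_n$ lies on a pentagon through both apexes, and every edge of $A_8$ or $A_{11}$ lies in a copy of $D_5$. Deleting an edge from one of these graphs thus destroys a pentagon, so there are no further extremal graphs.
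\end{proof}

\end{document}
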